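\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Minimal log discrepancies in anti-nef families]{On minimal log discrepancies in families with nef anti-log canonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a log canonical pair over $\Pp^1\times S$ such that $-(K_{X/\Pp^1}+\Delta)$ is nef over $S$. We show that, over any closed subset of $S$, no fiber of $X\to\Pp^1$ has smaller minimal log discrepancy than the general fiber. This is the opposite of the usual behavior under specialization, and the inequality can be strict. The proof uses the lower semicontinuity theorem in a recent preprint of Landi.
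\end{abstract}

\maketitle

\section{Introduction}

All varieties are quasi-projective over $\Cc$, and all boundaries have rational coefficients.

If $-(K_X+\Delta)$ is nef over a base, then the non-klt locus of $(X,\Delta)$ meets a connected fiber in at most two connected components. Hacon and Han proved this assuming the termination of flips \cite{HH19}, and the assumption was removed by Birkar \cite{Bir24} and by Filipazzi and Svaldi \cite{FS23}. The model for the extremal case is $(\Pp^1,0+\infty)$.

We study the fibrations over this model that use up all of its positivity. These are the morphisms $f:X\to\Pp^1$ for which
$$-(K_X+\Delta+X_0+X_\infty)\sim_\Qq-(K_{X/\Pp^1}+\Delta)$$
is nef over a base. For projective klt pairs, a fibration with nef relative anti-log canonical divisor is locally trivial, by work of Cao--H\"oring and Matsumura--Wang \cite{CH19,MW21}. For lc (log canonical) pairs this fails. Bernasconi, Filipazzi, Patakfalvi and Tsakanikas showed that the Albanese morphism of an lc Calabi--Yau pair is locally stable, but that its fibers need not even be birational to each other \cite{BFPT24}. Local stability only concerns the sign of log discrepancies, and we ask about their values.

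\begin{question}\label{q:1}
In a family of lc pairs with nef relative anti-log canonical divisor, can the minimal log discrepancy over a given point drop in a special fiber?
\end{question}

The answer is no for families over $\Pp^1$. Given $g:X\to S$ and a closed subset $\Sigma\subset S$, we write $\mld_\Sigma$ for the minimal log discrepancy along $g^{-1}(\Sigma)$. For a non-normal fiber it is computed on the normalization. See Section~\ref{sec:pre} for the conventions.

\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be an lc pair, $S$ a normal variety, and $(f,g):X\to\Pp^1\times S$ a surjective projective morphism such that $-(K_{X/\Pp^1}+\Delta)$ is nef over $S$. Let $\Sigma\subset S$ be a nonempty closed subset, and let $\mu$ be the value of $\mld_\Sigma(X_t,\Delta_t)$ for general $t$. Then, for every $t\in\Pp^1$,
\begin{enumerate}
\item $(X,\Delta+X_t)$ is lc,
\item $a(E,X,\Delta+X_t)\ge\mu$ for every prime divisor $E$ over $X$ whose center lies over $\Sigma$, and
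\item $\mld_\Sigma(X_t,\Delta_t)\ge\mu$.
\end{enumerate}
\end{theorem}

Part (1) is the local stability mentioned above, and (2) and (3) are its precise form. The inequality in (3) can be strict by an arbitrarily large amount, see Example~\ref{ex:conic}. If the singularities of the fiber are measured inside the total space, then nothing jumps.

\begin{corollary}\label{cor:const}
In Theorem~\ref{thm:main}, assume that $\dim S>0$ and that $\Sigma=\{s\}$ is a closed point. Then the minimal log discrepancy of $(X,\Delta+X_t)$ along $X_t\cap g^{-1}(s)$ equals $\mu$ for every $t\in\Pp^1$. Moreover, if $E$ is a divisor with center over $s$ and $a(E,X,\Delta)<\mu+1$, then its center meets every fiber of $f$.
\end{corollary}

The last assertion is a connectedness statement for positive log discrepancies: every such center joins the two ends $X_0$ and $X_\infty$. By restricting to rational curves, we also obtain a result over bases of higher dimension.

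\begin{corollary}\label{cor:rc}
Let $T$ be a smooth projective rationally connected variety, $S$ a normal variety, and $X\to T\times S$ a projective contraction with $X$ normal. Assume that $(X,\Delta)\to T$ is locally stable and that $-(K_{X/T}+\Delta)$ is nef over $S$. Then, for every nonempty closed subset $\Sigma\subset S$, the function $t\mapsto\mld_\Sigma(X_t,\Delta_t)$ attains its minimum at the general point of $T$.
\end{corollary}

These results depend on the lower semicontinuity of minimal log discrepancies on a fixed pair. This was conjectured by Ambro \cite{Amb99} and is the main theorem of Landi's preprint \cite{Lan26}, which we use as stated. The closest earlier application of it known to us is the deduction of precise inversion of adjunction for dlt pairs in \cite{PIA26}. The phenomenon behind the strict inequality in (3) was discovered by Nakamura and Shibata \cite{NS24}, who constructed families whose minimal log discrepancy goes up in an lc special fiber.

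The idea of the proof is as follows. We pull back $X$ to the blow-up of $\Aa^2$ at the origin. Nefness forces the log canonical model over $\Aa^2\times S$ to contract the divisor over the origin. A center of $X$ contained in one fiber sweeps out a subvariety over a line in $\Aa^2$. We specialize along this line to the origin, which costs at most one in log discrepancy, by lower semicontinuity. We then project back to $X$, which gains two. The resulting valuation is too singular to be centered in any fiber. This gives Theorem~\ref{thm:gap}, and Theorem~\ref{thm:main} follows by a cyclic base change.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and conventions}
We follow \cite{KM98,Kol13} for singularities of pairs and \cite{Kol23} for locally stable families, except that $a(E,X,\Delta)$ denotes the \emph{log} discrepancy.

A \emph{valuation} will mean either $v=c\cdot\ord_E$, with $E$ a prime divisor over $X$ and $c$ a positive integer, or the trivial valuation, whose center is $X$. We set $A_{X,\Delta}(v)=c\cdot a(E,X,\Delta)$ in the first case and $A_{X,\Delta}(v)=0$ in the second. The restriction of such a valuation to the function field of a variety dominated by $X$ is again of this kind, cf.\ \cite[Lemma 4.1]{BHJ17}.

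For an lc pair $(X,\Delta)$, a morphism $g:X\to S$ and a closed subset $\Sigma\subset S$, put
$$\mld_\Sigma(X,\Delta):=\inf\{A_{X,\Delta}(v)\mid \text{the center of $v$ is contained in }g^{-1}(\Sigma)\}.$$
In particular $\mld_S(X,\Delta)=0$. Log discrepancies of a fixed pair have bounded denominators, so all infima of this kind over nonempty sets are attained. For an slc pair, $\mld_\Sigma$ is the minimum over the components of its normalization, each equipped with the different.

Given a dominant morphism $f:X\to\Pp^1$, we call a valuation \emph{horizontal} if its center dominates $\Pp^1$, and \emph{vertical} otherwise. We let $H$ denote the class of $f^*\Oo(1)$.

\begin{lemma}\label{lem:general}
Let $(X,\Delta)$ be lc, $(f,g):X\to\Pp^1\times S$ surjective and projective, and $\Sigma\subset S$ nonempty and closed. For general $t$, the number $\mld_\Sigma(X_t,\Delta_t)$ equals
$$\mu_\Sigma(X,\Delta):=\min\{A_{X,\Delta}(v)\mid v\text{ is horizontal with center in }g^{-1}(\Sigma)\}.$$
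\end{lemma}

\begin{proof}
If $\Sigma=S$, both numbers are zero. Otherwise, take a log resolution $Y\to X$ on which the preimage of $\Sigma$ is a union of components $E_i$ of the snc divisor. A horizontal valuation over $\Sigma$ is centered on a horizontal $E_i$. Since the pair is lc, its log discrepancy is at least $a(E_i,X,\Delta)$. So $\mu_\Sigma(X,\Delta)$ is the least log discrepancy of a horizontal $E_i$.

For general $t$, the map $Y_t\to X_t$ is a log resolution. The preimage of $\Sigma$ in $Y_t$ is the union of the divisors $E_i\cap Y_t$ with $E_i$ horizontal, and these have the same log discrepancies as the $E_i$.
\end{proof}

We use lower semicontinuity in the following form. It is equivalent to the statement for closed points by \cite{Amb99}.

\begin{theorem}[{\cite[Theorem 1.1 and (2.3)]{Lan26}}]\label{thm:lsc}
Let $(Y,\Gamma)$ be an lc pair and $E$ a prime divisor over $Y$ with center $Z$. Let $Z_1\subset Z$ be an irreducible closed subset of codimension one in $Z$. Then there is a prime divisor $F$ over $Y$ with center $Z_1$ such that
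$$a(F,Y,\Gamma)\le a(E,Y,\Gamma)+1.$$
\end{theorem}

We also need two standard facts about log discrepancies.

\begin{lemma}\label{lem:bundle}
Let $(X,\Gamma)$ be lc, and let $\rho:W\to X$ be the total space of a line bundle, with zero section $W_0$. Let $u$ be a valuation with a center on $W$, and $v$ its restriction to $\Cc(X)$. Then
$$A_{W,\rho^*\Gamma}(u)\ge A_{X,\Gamma}(v)+u(W_0).$$
\end{lemma}

\begin{proof}
We must show that $A_{W,\rho^*\Gamma+W_0}(u)\ge A_{X,\Gamma}(v)$. If $v$ is trivial, this holds because $(W,\rho^*\Gamma+W_0)$ is lc.

Suppose that $v=c\cdot\ord_P$. Replace $(X,\Gamma)$ by its crepant pullback to a resolution on which $P$ is a divisor, replace $W$ by its pullback, and shrink around the generic point of $P$. Then $u$ still has a center on $W$, the divisor $\rho^*P+W_0$ is snc, and $\Gamma=(1-a)P$, where $a$ is the log discrepancy of $P$. Hence
$$A_{W,\rho^*\Gamma+W_0}(u)=A_{W,\rho^*P+W_0}(u)+a\cdot u(\rho^*P)\ge ac=A_{X,\Gamma}(v),$$
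as required.
\end{proof}

\begin{lemma}\label{lem:model}
Let $W\to V$ be a surjective projective morphism onto a normal affine variety, and $(W,\Theta)$ a klt pair such that $K_W+\Theta$ is ample over a dense open subset $V^\circ\subset V$. Then the log canonical model $(W',\Theta')$ over $V$ exists, is klt, and is isomorphic to $(W,\Theta)$ over $V^\circ$.

Suppose moreover that $W_0$ is a prime Cartier divisor, $\sigma\ge0$, and $D\ge\sigma W_0$ for every effective $\Qq$-divisor $D\sim_\Qq K_W+\Theta$. Then, for every valuation $u$ with a center on $W$,
$$A_{W',\Theta'}(u)\ge A_{W,\Theta}(u)+\sigma\, u(W_0).$$
\end{lemma}

\begin{proof}
The divisor $K_W+\Theta$ is big over $V$, so the first part follows from \cite[Theorem 1.2]{BCHM10}. As $V$ is affine, $K_{W'}+\Theta'$ is ample. For sufficiently divisible $l$, choose a rational $l$-canonical form $\theta$ such that
$$D':=\tfrac1l\operatorname{div}_{W'}(\theta)+\Theta'$$
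is effective and does not contain the center of $u$. The two pairs have the same log canonical ring, so $D:=\frac1l\operatorname{div}_W(\theta)+\Theta$ is effective too. The sub pairs $(W,\Theta-D)$ and $(W',\Theta'-D')$ are defined by the same form, hence they have the same log discrepancies. Therefore
$$A_{W',\Theta'}(u)=A_{W,\Theta}(u)+u(D)\ge A_{W,\Theta}(u)+\sigma\,u(W_0),$$
as required.
\end{proof}

\section{A gap for vertical divisors}

The following theorem is the core of the paper. It allows nefness to fail by less than one fiber.

\begin{theorem}\label{thm:gap}
Let $(X,\Delta)$ be an lc pair, $S$ a normal variety, and $(f,g):X\to\Pp^1\times S$ a surjective projective morphism. Let $\kappa\in[0,1)$ be a rational number such that
$$M:=-(K_{X/\Pp^1}+\Delta)+\kappa H$$
is nef over $S$. Let $\Sigma\subset S$ be a nonempty closed subset. Then every vertical prime divisor $E$ over $X$ with center in $g^{-1}(\Sigma)$ satisfies
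$$a(E,X,\Delta)\ge\mu_\Sigma(X,\Delta)+1-\kappa.$$
\end{theorem}

\begin{proof}
Shrinking $S$ can only increase $\mu_\Sigma(X,\Delta)$, so we may assume that $S$ is affine. Passing to a dlt modification, we may assume that $X$ is $\Qq$-factorial and klt. We may also assume that $\alpha:=a(E,X,\Delta)$ is minimal among the log discrepancies of vertical divisors with center in $g^{-1}(\Sigma)$.

Fix an ample divisor $L$ on $X$. A general fiber $G$ of $g$ is projective, has pure dimension $e=\dim X-\dim S\ge1$, and maps onto $\Pp^1$. Hence $H\cdot L^{e-1}\cdot G>0$, and we may put
$$c:=\frac{L^e\cdot G}{H\cdot L^{e-1}\cdot G}.$$
Let $\epsilon>0$ be a small rational number, so that $\sigma:=1-\kappa-c\epsilon>0$.

\smallskip
\emph{Step 1. A klt perturbation.}
Choose a rational number $0<\eta\le\epsilon$ such that $\epsilon L+\eta\Delta$ is ample. Since $S$ is affine, $M+\epsilon L+\eta\Delta$ is ample. Using a general member of a large multiple, we find an effective $\Qq$-divisor
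$$B\sim_\Qq M+\epsilon L+\eta\Delta$$
such that $(X,\frac1\eta B)$ is klt. Put $\Gamma:=(1-\eta)\Delta+B$. Then
\begin{equation}\label{eq:class}
K_X+\Gamma\sim_\Qq(\kappa-2)H+\epsilon L.
\end{equation}
We have $A_{X,\Gamma}=(1-\eta)A_{X,\Delta}+\eta A_{X,\frac1\eta B}$. So $(X,\Gamma)$ is klt, and
\begin{equation}\label{eq:compare}
A_{X,\Gamma}\ge(1-\eta)A_{X,\Delta},\qquad a(E,X,\Gamma)\le\alpha+\eta\ord_E(\Delta).
\end{equation}

\smallskip
\emph{Step 2. The cone over $\Pp^1$.}
View the blow-up $\operatorname{Bl}_0\Aa^2$ as the tautological line bundle over $\Pp^1$, and let
$$W:=X\times_{\Pp^1}\operatorname{Bl}_0\Aa^2,\qquad V:=\Aa^2\times S.$$
Then $\rho:W\to X$ is a line bundle. Its zero section $W_0$ satisfies $W_0\sim-\rho^*H$ and $K_W+W_0\sim\rho^*K_X$. The natural morphism $q:W\to V$ is surjective, and $q^{-1}(\{0\}\times S)=W_0$. Since $W$ is closed in $X\times\Aa^2$, the morphism $q$ is projective and $\rho^*L$ is $q$-ample.

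Put $\Theta:=\rho^*\Gamma$. The pair $(W,\Theta)$ is klt, and by \eqref{eq:class},
\begin{equation}\label{eq:KW}
K_W+\Theta\sim_\Qq(1-\kappa)W_0+\epsilon\rho^*L.
\end{equation}
In particular, $K_W+\Theta$ is ample over $V^\circ:=(\Aa^2\setminus\{0\})\times S$.

Let $D\sim_\Qq K_W+\Theta$ be effective. Write $D=mW_0+D_1$, where $W_0$ is not a component of $D_1$, and identify $W_0$ with $X$. By \eqref{eq:KW},
$$0\le D_1|_{W_0}\sim_\Qq(m-1+\kappa)H+\epsilon L.$$
No component of a general fiber $G$ lies in $D_1$. Intersecting with $L^{e-1}\cdot G$, we get $m\ge1-\kappa-c\epsilon=\sigma$. So Lemma~\ref{lem:model} applies. Let $q':(W',\Theta')\to V$ be the log canonical model.

\smallskip
\emph{Step 3. Specialization to the origin.}
Let $Z\subset X$ be the center of $E$. It lies in a fiber $X_t$. Let $\ell\subset\Aa^2$ be the line corresponding to $t$. The pullback of $E$ is a prime divisor $E_W$ over $W$, with center $\rho^{-1}(Z)$ and with $a(E_W,W,\Theta)=a(E,X,\Gamma)$. The generic point of $\rho^{-1}(Z)$ lies over $V^\circ$. Hence the center $Z'$ of $E_W$ on $W'$ is the closure of $\rho^{-1}(Z)\setminus W_0$, and
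$$a(E_W,W',\Theta')=a(E,X,\Gamma).$$

Since $q'$ is proper, $q'(Z')=\ell\times g(Z)$. Thus $Z'$ meets $q'^{-1}(\{0\}\times S)$. The intersection is the zero set on $Z'$ of a linear coordinate of $\ell$, so it has pure codimension one in $Z'$. Let $Z_1$ be one of its components. By Theorem~\ref{thm:lsc}, there is a prime divisor $F$ over $W'$ with center $Z_1$ such that
\begin{equation}\label{eq:upper}
a(F,W',\Theta')\le a(E,X,\Gamma)+1.
\end{equation}

\smallskip
\emph{Step 4. Projection to $X$.}
Let $u=\ord_F$, and let $v$ be its restriction to $\Cc(X)$. The center of $u$ on $V$ lies in $\{0\}\times\Sigma$. Hence $u(W_0)\ge1$, and the center of $v$ lies in $g^{-1}(\Sigma)$. By Lemmas~\ref{lem:model} and~\ref{lem:bundle},
$$a(F,W',\Theta')\ge A_{X,\Gamma}(v)+(1+\sigma)u(W_0)\ge A_{X,\Gamma}(v)+1+\sigma.$$
Together with \eqref{eq:upper} and \eqref{eq:compare}, this gives
\begin{equation}\label{eq:final}
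(1-\eta)A_{X,\Delta}(v)\le\alpha-(1-\kappa)+c\epsilon+\eta\ord_E(\Delta).
\end{equation}
The numbers $\alpha$, $c$ and $\ord_E(\Delta)$ do not depend on $\epsilon$, and $\eta\le\epsilon$. Since $\kappa<1$, for small $\epsilon$ we obtain $A_{X,\Delta}(v)<\alpha$. By the minimality of $\alpha$, the valuation $v$ is horizontal, so $\mu_\Sigma(X,\Delta)\le A_{X,\Delta}(v)$. Letting $\epsilon\to0$ in \eqref{eq:final}, we conclude that $\mu_\Sigma(X,\Delta)\le\alpha-(1-\kappa)$.
\end{proof}

The bound is sharp for every $\kappa$. Indeed, take $X=\Pp^1\times\Aa^d$, $\Delta=\kappa X_0$ and $\Sigma=\{0\}\subset\Aa^d$. Then $\mu_\Sigma(X,\Delta)=d$, and the blow-up of $(0,0)$ has log discrepancy $d+1-\kappa$.

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:general}, $\mu=\mu_\Sigma(X,\Delta)$.

(1) Let $\kappa$ be the lc threshold of $X_t$ with respect to $(X,\Delta)$, and suppose that $\kappa<1$. The lc pair $(X,\Delta+\kappa X_t)$ has a vertical divisor of log discrepancy zero, and it satisfies the hypotheses of Theorem~\ref{thm:gap} with this $\kappa$. Taking $\Sigma=S$ in that theorem gives $0\ge1-\kappa$, a contradiction. In particular, all fibers of $f$ are reduced.

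(2) If $E$ is horizontal, the inequality holds by the definition of $\mu$. If $E$ is centered in a fiber $X_{t'}$ with $t'\neq t$, then $a(E,X,\Delta+X_t)\ge a(E,X,\Delta+X_{t'})$. So we may assume that $E$ is centered in $X_t$. Choose a coordinate $z$ on $\Pp^1$ such that $t=0$, and let $k:=\ord_E(z)\ge1$.

Let $b:X'\to X$ be the base change of $f$ by the map $\Pp^1\to\Pp^1$, $w\mapsto z=w^k$. This is the cyclic cover branched along the reduced Cartier divisor $X_0+X_\infty$, so $X'$ is irreducible and normal. Put $\Delta':=b^*\Delta$. By the Hurwitz formula,
\begin{equation}\label{eq:hurwitz}
K_{X'}+\Delta'+X'_0+X'_\infty=b^*(K_X+\Delta+X_0+X_\infty).
\end{equation}
By (1) and \cite[Proposition 5.20]{KM98}, the pair $(X',\Delta')$ is lc. By \eqref{eq:hurwitz}, $-(K_{X'/\Pp^1}+\Delta')$ is nef over $S$. Since $b$ is \'etale over the generic point of $\Pp^1$, a horizontal valuation of $X'$ restricts to a horizontal valuation of $X$ with the same log discrepancy. Hence $\mu_\Sigma(X',\Delta')\ge\mu$.

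Let $E'$ be a prime divisor over $X'$ lying above $E$. As $\ord_E(z)=k$, the field $\Cc(X')$ is obtained by adjoining a $k$-th root of a unit of the valuation ring of $E$. So $E'$ is unramified over $E$, and $\ord_{E'}(w)=1$. Using \eqref{eq:hurwitz}, we get
$$a(E,X,\Delta+X_0)=a(E',X',\Delta'+X'_0)=a(E',X',\Delta')-1.$$
By Theorem~\ref{thm:gap} for $(X',\Delta')$ with $\kappa=0$, the right hand side is at least $\mu_\Sigma(X',\Delta')\ge\mu$.

(3) We may assume that $\mu>0$, and hence that $\Sigma\ne S$. Take a log resolution $Y\to X$ of $(X,\Delta+X_t)$ on which the preimage of $\Sigma$ is a union of components $E_i$ of the snc divisor. By (2), $a(E_i,X,\Delta+X_t)\ge\mu$ for all $i$.

Let $P\subset Y$ be the strict transform of a component of $X_t$. It has log discrepancy zero, so it is not one of the $E_i$. By adjunction, the crepant pullback of $(X_t,\Delta_t)$ to $P$ is an snc sub pair with coefficients at most one. In this sub pair, the components of $E_i\cap P$ have log discrepancy $a(E_i,X,\Delta+X_t)$. Every valuation of $P$ with center over $\Sigma$ is centered in some $E_i\cap P$, so its log discrepancy is at least $\mu$.
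\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
The minimal log discrepancy in question is at least $\mu$ by Theorem~\ref{thm:main}(2). Conversely, let $E$ be a horizontal divisor with center $Z\subset g^{-1}(s)$ and $a(E,X,\Delta)=\mu$. Since $Z$ is proper and dominates $\Pp^1$, it meets $X_t$ in a nonempty set of pure codimension one. Theorem~\ref{thm:lsc} gives a divisor $F$ centered in $Z\cap X_t$ with $a(F,X,\Delta)\le\mu+1$. Then $a(F,X,\Delta+X_t)\le\mu$.

For the last assertion, a divisor over $s$ of log discrepancy less than $\mu+1$ is horizontal by Theorem~\ref{thm:gap}. Its center is proper, so it maps onto $\Pp^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rc}]
As in Lemma~\ref{lem:general}, there is a dense open subset $U\subset T$ over which the fibers $X_t$ are normal and irreducible and $\mld_\Sigma(X_t,\Delta_t)$ takes a constant value $\mu$. Given $t\in T$, choose a morphism $\Pp^1\to T$ whose image contains $t$ and meets $U$, using \cite[Theorem IV.3.9]{Kol96}.

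Local stability and the relative log canonical divisor are compatible with base change \cite[Chapter 4]{Kol23}. So the pullback to $\Pp^1$ is a locally stable family with normal irreducible general fiber, and its total space is therefore an lc pair. It satisfies the hypotheses of Theorem~\ref{thm:main}, and part (3) gives $\mld_\Sigma(X_t,\Delta_t)\ge\mu$.
\end{proof}

The following example, modeled on the quotient constructions of \cite{NS24}, shows that equality need not hold in Theorem~\ref{thm:main}(3).

\begin{example}\label{ex:conic}
Let $\lambda\in H^0(\Pp^1,\Oo(2))$ have two simple zeros. Consider the conic bundle
$$C=\{xy=\lambda z^2\}\to\Pp^1,$$
where the homogeneous coordinates $x,y$ take values in $\Oo(1)$ and $z$ in $\Oo$. The surface $C$ is smooth, and $D=\{z=0\}$ consists of two disjoint sections. The relative form $dx/x$ trivializes $K_{C/\Pp^1}+D$.

For $d\ge2$, let $(X,\Delta)$ be the quotient of $(C,D)\times\Aa^d$ by the involution that exchanges $x$ and $y$ and acts by $-1$ on $\Aa^d$. The action is free in codimension one, so $(X,\Delta)$ is lc and $K_{X/\Pp^1}+\Delta\sim_\Qq0$. Let $S=\Aa^d/\pm1$, and let $s$ be its vertex.

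A general fiber is the quotient of $(\Pp^1,0+\infty)\times\Aa^d$ by an involution with two isolated fixed points, both outside the boundary. A divisor over $s$ that is unramified in the double cover has log discrepancy at least $d$. A ramified one is centered at a fixed point and has log discrepancy at least $(d+1)/2$, with equality for the blow-up. Hence $\mu=(d+1)/2$.

Over a zero $t$ of $\lambda$, the involution exchanges the two components of $C_t\times\Aa^d$. The normalization of $(X_t,\Delta_t)$ is therefore $(\Pp^1,0+\infty)\times\Aa^d$, and $\mld_{\{s\}}(X_t,\Delta_t)=d>\mu$.
\end{example}

We do not know whether Theorem~\ref{thm:main}(2) holds with $\Pp^1$ replaced by a curve of positive genus. Our argument needs the cone over the base curve to be smooth, so Question~\ref{q:1} is answered only for rationally connected bases. Our results also fall short of the termination of flips assumed in \cite{HH19}, and of the ascending chain condition for minimal log discrepancies, to which termination is reduced by \cite{Sho04,Lan26}.

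\end{document}
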